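\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}

\title[The BPBp-nu for compact operators on $C_0(L)$]{A direct proof of the Bishop--Phelps--Bollob\'as property for numerical radius for compact operators on $C_0(L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'{\i}a, Maestre, Mart\'{\i}n and Rold\'an proved that every real or complex $C_0(L)$ space has the Bishop--Phelps--Bollob\'as property for numerical radius for compact operators. We give a short proof of their theorem from textbook measure theory. It corrects one measure at a time and joins finitely many of the corrections by a partition of unity, with no reduction to finite dimensions. The proof gives the function $\eta(\varepsilon)=(\varepsilon/5)^3$, which is best possible up to a constant factor when $L$ has at least three points.
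\end{abstract}

\maketitle

\section{Introduction, notation, and earlier results}\label{sec:intro}

We begin with the notation. Banach spaces may be real or complex; in the real case, conjugation bars and real parts are to be ignored. The symbols $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit sphere and the dual of a Banach space $X$, while $\mathcal{L}(X)$ and $\mathcal{K}(X)$ are the spaces of bounded and of compact operators on $X$. The \emph{numerical radius} of $T\in\mathcal{L}(X)$ is
$$
\nu(T):=\sup\bigl\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\bigr\},
$$
where $\Pi(X)$ consists of the pairs $(x,x^*)\in S_X\times S_{X^*}$ with $x^*(x)=1$. Thus $\nu(T)\leq\|T\|$.

Throughout, $L$ is a non-empty locally compact Hausdorff space, and $C_0(L)$ is the space of continuous scalar functions on $L$ which vanish at infinity, with the supremum norm. By the Riesz theorem, its dual is the space $M(L)$ of regular scalar Borel measures with the total variation norm. Each $\tau\in M(L)$ has a polar decomposition $\tau=\theta|\tau|$, where $\theta$ is a Borel function of modulus one. If $m\in M(L)$ is positive and $w$ is a bounded Borel function, then $wm\in M(L)$ and $\|wm\|=\int|w|\,dm$. These facts can be found in \cite[Chapter~6]{R}. We write $\delta_t$ for the Dirac measure at $t$, so that $\|T\|=\sup_{t\in L}\|T^*\delta_t\|$ for every $T\in\mathcal{L}(C_0(L))$.

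Bishop and Phelps \cite{BP} showed in 1961 that the norm attaining functionals are dense in every dual space. Bollob\'as \cite{B} added in 1970 that the point of attainment can be kept close to any given point of almost attainment. The study of this phenomenon for operators was started in 2008 by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}, and its counterpart for the numerical radius is due to Guirao and Kozhushkina \cite{GK}.

\begin{definition}[\cite{GK,GMMR}]\label{def:main}
A Banach space $X$ has the \emph{Bishop--Phelps--Bollob\'as property for numerical radius} (\emph{BPBp-nu}) if some function $\eta\colon(0,1)\longrightarrow(0,1)$ satisfies the following. For all $\varepsilon\in(0,1)$, $T\in\mathcal{L}(X)$ and $(x,x^*)\in\Pi(X)$ with $\nu(T)=1$ and $|x^*(Tx)|>1-\eta(\varepsilon)$, one can find $S\in\mathcal{L}(X)$ and $(y,y^*)\in\Pi(X)$ with
$$
\nu(S)=|y^*(Sy)|=1\quad\text{and}\quad\max\bigl\{\|S-T\|,\,\|y-x\|,\,\|y^*-x^*\|\bigr\}<\varepsilon.
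$$
The \emph{BPBp-nu for compact operators} is the same statement with $\mathcal{K}(X)$ in place of $\mathcal{L}(X)$ for both $T$ and $S$.
\end{definition}

For arbitrary operators, the known results closest to our subject are these:
\begin{enumerate}
\item The BPBp-nu holds for $\ell_1$ and $c_0$ \cite{GK}.
\item It holds for the real space $C(K)$ if the compact space $K$ admits \emph{local compensation}. Metrizable compact spaces do, but some compact spaces do not \cite{AGR}.
\item It holds for the real space $\ell_\infty$, by recent work of Kim, Lee, Mart\'{\i}n and Rold\'an \cite{KLMR}, who record the case of a general $C(K)$ as open.
\end{enumerate}

For compact operators, Garc\'{\i}a, Maestre, Mart\'{\i}n and Rold\'an \cite[Theorem~1.6]{GMMR} obtained the property for all $C_0(L)$ spaces in 2021. The purpose of this note is to give a simpler proof of their theorem, which we obtain in the following quantitative form.

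\begin{theorem}\label{thm:main}
For every locally compact Hausdorff space $L$, the real or complex space $C_0(L)$ has the BPBp-nu for compact operators with the function $\eta(\varepsilon)=(\varepsilon/5)^3$.
\end{theorem}

Only the constant in this function can be improved, as the next result shows. It is proved in Subsection~\ref{subsec:sharp} and is not used for the theorem.

\begin{prop}\label{prop:sharp}
If $L$ has at least three points and $C_0(L)$ has the BPBp-nu for compact operators with a function $\eta$, then $\eta(\varepsilon)\leq\varepsilon^3$ for every $\varepsilon\in(0,1)$.
\end{prop}

The only earlier proof that we know for arbitrary $L$ and both scalar fields is the one in \cite{GMMR}, to which \cite{KLMR} also refers. It takes the BPBp-nu of $c_0$ from \cite{GK} and passes it to the spaces $\ell_\infty^n$, uniformly in $n$, by means of \cite{CDJM}. It then constructs norm-one projections of $C_0(L)$ onto copies of $\ell_\infty^n$ which, together with their adjoints, approximate the identity \cite[Theorem~3.4]{GMMR}. A transfer principle based on the Bishop--Phelps--Bollob\'as theorem \cite[Lemma~2.1]{GMMR} completes the argument.

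None of these results is used here, and the two ingredients which replace them are elementary. In Section~\ref{sec:measures} we move a function $f$ to an explicit nearby function $g$, in such a way that each measure which almost norms $f$ is close to one which norms $g$. In Section~\ref{sec:gluing} we apply this to the measures $T^*\delta_t$. When $T$ is compact, a correction which is good at $t$ remains good near $t$, so finitely many corrections suffice and a partition of unity joins them.

Several of the ideas come from earlier work. The closest is that of Avil\'es, Guirao and Rodr\'{\i}guez \cite[Section~2]{AGR}, to whom the general plan is due: fix one new function, cut down the functional, and replace $T^*\delta_t$ by a convex combination involving norming measures. They work with real scalars, get the function $(\varepsilon/6)^4$, and need local compensation to choose the norming measures weak$^*$ continuously in $t$. Our point is that for compact operators no continuous choice has to be made. The existence of one vector serving many functionals, as in Lemma~\ref{lem:measure}, is in essence the approximate hyperplane series property for the pair $(X,X^*)$, which was introduced in \cite{ABGM} and established there for spaces of continuous functions. The Cauchy--Schwarz estimate for the phase of a measure is standard; it appears in this area in \cite{DR}, which builds on \cite{GMR}. Finally, joining locally valid choices by a partition of unity is the familiar first step of Michael's selection theorem \cite{M}.

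\subsection{The exponent three cannot be lowered}\label{subsec:sharp}

We use here the classical equality $\nu(T)=\|T\|$ for operators on $C_0(L)$, whose proof is recalled in Lemma~\ref{lem:standard}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take distinct points $t_1,t_2,t_3\in L$ and disjointly supported functions $e_1,e_2,e_3\in C_0(L)$ with $0\leq e_j\leq1=e_j(t_j)$. Put
\begin{gather*}
f:=e_1+e_2+(1-\varepsilon)e_3,\qquad \mu:=(1-\varepsilon)\delta_{t_1}+\varepsilon\delta_{t_2},\\
Th:=h(t_1)e_1+\bigl((1-\varepsilon)h(t_1)+\varepsilon h(t_3)\bigr)e_2\qquad\bigl(h\in C_0(L)\bigr).
\end{gather*}
Then $(f,\mu)\in\Pi(C_0(L))$, $T$ is compact, $\nu(T)=\|T\|=1$ and $\mu(Tf)=1-\varepsilon^3$. Suppose that $\eta(\varepsilon)>\varepsilon^3$, and let $S$ and $(g,\lambda)$ be given by Definition~\ref{def:main}, so that $\|S\|=|\lambda(Sg)|=1$.

If $\tau\in B_{M(L)}$ and $h\in B_{C_0(L)}$ satisfy $|\tau(h)|=1$, then $|h(t)|=1$ whenever $\tau(\{t\})\neq0$. We use this twice. From $\|\lambda-\mu\|<\varepsilon$ we get $\lambda(\{t_2\})\neq0$, and so $|(Sg)(t_2)|=1$. From $\|S-T\|<\varepsilon$ we get $(S^*\delta_{t_2})(\{t_3\})\neq0$, and so $|g(t_3)|=1$. As $f(t_3)=1-\varepsilon$, this contradicts $\|g-f\|<\varepsilon$.
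\end{proof}

\section{First ingredient: correcting one measure}\label{sec:measures}

Given a positive $m\in M(L)$ and a Borel set $E$ with $m(E)>0$, let $m_E$ denote the probability measure $\chi_E\,m/m(E)$. The following form of Markov's inequality will be applied twice.

\begin{lemma}\label{lem:markov}
Let $m\in B_{M(L)}$ be positive, let $u\colon L\longrightarrow[-1,1]$ be a Borel function, and let $\alpha,\beta\in(0,1)$ satisfy $\int u\,dm\geq1-\alpha\beta$. Then the set $E:=\{u\geq1-\alpha\}$ has positive measure, and $\|m_E-m\|\leq2\beta$.
\end{lemma}

\begin{proof}
Integrating $u\leq1-\alpha+\alpha\chi_E$ gives $1-\alpha\beta\leq1-\alpha+\alpha\,m(E)$, that is, $m(E)\geq1-\beta$. Hence $\|m_E-m\|=\bigl(1-m(E)\bigr)+m(L\setminus E)\leq2\beta$.
\end{proof}

What matters in the next lemma is that $g$ does not depend on $\tau$.

\begin{lemma}\label{lem:measure}
Let $f\in S_{C_0(L)}$ and $a\in(0,1)$, and put
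$$
g:=\frac{f}{\max\{|f|,\,1-a\}}.
$$
Then $g\in S_{C_0(L)}$ and $\|g-f\|\leq a$. Moreover, for every $\tau\in B_{M(L)}$ with $\re\tau(f)\geq1-a^2$, there is $\sigma\in M(L)$ such that
$$
\|\sigma\|=\sigma(g)=1\qquad\text{and}\qquad\|\sigma-\tau\|<\tfrac92a.
$$
\end{lemma}

\begin{proof}
The denominator is continuous with values in $[1-a,1]$, so $g\in C_0(L)$ and $|g-f|\leq a|g|$. Also $|g|\leq1$, with equality on the non-empty set $E:=\{|f|\geq1-a\}$. This proves the first assertion.

Write $\tau=\theta m$ with $m=|\tau|$ and $|\theta|=1$. Since $\int|f|\,dm\geq1-a^2$, Lemma~\ref{lem:markov} with $u=|f|$ and $\alpha=\beta=a$ gives $\|m_E-m\|\leq2a$. Let $\sigma:=\overline{g}\,m_E$. As $|g|=1$ on $E$, we have $\|\sigma\|=\sigma(g)=1$. By the Cauchy--Schwarz inequality and $m(L)\leq1$,
$$
\|\overline{f}m-\tau\|^2\leq\int|\overline{f}-\theta|^2\,dm\leq\int\bigl(2-2\re(f\theta)\bigr)\,dm\leq2-2\re\tau(f)\leq2a^2.
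$$
Therefore
\begin{align*}
\|\sigma-\tau\|&\leq\|\overline{g}\,(m_E-m)\|+\|(\overline{g}-\overline{f})\,m\|+\|\overline{f}m-\tau\|\\
&\leq2a+a+\sqrt2\,a<\tfrac92a.\qedhere
\end{align*}
\end{proof}

\section{Second ingredient: joining finitely many corrections}\label{sec:gluing}

We need partitions of unity only in their usual form \cite[Theorem~2.13]{R}. If open sets $U_1,\dots,U_n$ cover a compact set $A\subset L$, then there are continuous functions $\varphi_j\colon L\longrightarrow[0,1]$, with compact support contained in $U_j$, whose sum is $1$ on $A$. After dividing them by $\max\{1,\sum_j\varphi_j\}$, we may assume that the sum is at most $1$ on all of $L$.

We also need two classical facts about operators, the first of which goes back to \cite{DMPW}. Their proofs are included for completeness.

\begin{lemma}\label{lem:standard}
Let $T\in\mathcal{L}(C_0(L))$.
\begin{enumerate}
\item[(a)] $\nu(T)=\|T\|$.
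\item[(b)] If $T$ is compact, then $t\longmapsto T^*\delta_t$ is norm continuous on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $h\in B_{C_0(L)}$, $t\in L$ and $\gamma>0$. Choose $\psi\in C_0(L)$ with $0\leq\psi\leq1=\psi(t)$ which vanishes outside $\{|h-h(t)|<\gamma\}$, and put $h_z:=(1-\psi)h+z\psi$ for scalars $|z|\leq1$. If $|z|=1$, then $(h_z,\overline{z}\delta_t)\in\Pi(C_0(L))$, so $|(Th_z)(t)|\leq\nu(T)$. By convexity, this inequality holds for all $|z|\leq1$. For $z=h(t)$ we have $\|h_z-h\|\leq\gamma$, whence $|(Th)(t)|\leq\nu(T)+\gamma\|T\|$. As $h$, $t$ and $\gamma$ are arbitrary, $\|T\|\leq\nu(T)$.

(b) The set $T(B_{C_0(L)})$ is totally bounded, hence equicontinuous, and $\|T^*\delta_s-T^*\delta_t\|=\sup_{\|h\|\leq1}|(Th)(s)-(Th)(t)|$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon\in(0,1)$ and $a:=\varepsilon/5$. Suppose that $T\in\mathcal{K}(C_0(L))$ and $(f,\mu)\in\Pi(C_0(L))$ satisfy $\nu(T)=1$ and $|\mu(Tf)|>1-a^3$. Then $\|T\|=1$ by Lemma~\ref{lem:standard}(a). Multiplying $T$ by a scalar of modulus one, and the resulting $S$ by its inverse, we may assume that $\mu(Tf)>1-a^3$.

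\smallskip
\noindent\emph{The new pair.} Let $g$ be the function of Lemma~\ref{lem:measure}, so that $\|g-f\|\leq a<\varepsilon$. Write $\mu=\theta m$ with $m=|\mu|$ and $|\theta|=1$. Since $m$ is a probability measure and $\int f\theta\,dm=1$, we have $f\theta=1$ almost everywhere. Thus $|f|=1$ almost everywhere and $\mu=\overline{f}m$. Apply Lemma~\ref{lem:markov} with $\alpha=a^2$ and $\beta=a$ to the function $u=\chi_{\{|f|=1\}}\re(\overline{f}\,Tf)$, whose integral is $\mu(Tf)$. It gives $\|m_A-m\|\leq2a$, where
$$
A:=\bigl\{t\in L\colon |f(t)|=1,\ \re\bigl(\overline{f(t)}\,(Tf)(t)\bigr)\geq1-a^2\bigr\}.
$$
This closed set is compact because $f$ vanishes at infinity, and $g=f$ on it. Hence $\lambda:=\overline{f}\,m_A$ satisfies
$$
(g,\lambda)\in\Pi(C_0(L))\qquad\text{and}\qquad\|\lambda-\mu\|\leq2a<\varepsilon.
$$

\smallskip
\noindent\emph{The new operator.} For each $\sigma\in M(L)$ with $\|\sigma\|=\sigma(g)=1$, the set
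$$
U_\sigma:=\bigl\{t\in L\colon\|f(t)\sigma-T^*\delta_t\|<\tfrac92a\bigr\}
$$
is open by Lemma~\ref{lem:standard}(b). These sets cover $A$: if $t\in A$, then $|f(t)|=1$ and Lemma~\ref{lem:measure} applies to $\tau=\overline{f(t)}\,T^*\delta_t$. Take a finite subcover $U_{\sigma_1},\dots,U_{\sigma_n}$, a corresponding partition of unity $\varphi_1,\dots,\varphi_n$ as above, and let $\varphi:=\sum_j\varphi_j$. Define
\begin{equation}\label{eq:S}
Sh:=(1-\varphi)\,Th+\sum_{j=1}^n\sigma_j(h)\,\varphi_jf\qquad\bigl(h\in C_0(L)\bigr).
\end{equation}
The first term is $T$ followed by a multiplication operator and the second has finite rank, so $S\in\mathcal{K}(C_0(L))$. For every $t\in L$, the measure
$$
S^*\delta_t=\bigl(1-\varphi(t)\bigr)\,T^*\delta_t+\sum_{j=1}^n\varphi_j(t)\,f(t)\sigma_j
$$
is a convex combination of $T^*\delta_t$ and of those $f(t)\sigma_j$ for which $t\in U_{\sigma_j}$. Each of these measures has norm at most $1$ and lies within $\frac92a$ of $T^*\delta_t$. Consequently,
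$$
\|S\|\leq1\qquad\text{and}\qquad\|S-T\|\leq\tfrac92a<\varepsilon.
$$
Finally, $\varphi=1$ on $A$ and $\sigma_j(g)=1$ for every $j$, so $Sg=f$ on $A$. Therefore
$$
1=\int|f|^2\,dm_A=\lambda(Sg)\leq\nu(S)\leq\|S\|\leq1,
$$
and $S$ and $(g,\lambda)$ have all the required properties.
\end{proof}

\begin{remark}
By \eqref{eq:S}, the operator $S$ lies in every operator ideal which contains the compact operator $T$. For instance, if $T$ has finite rank or is nuclear, then the same is true of $S$.
\end{remark}

\end{document}
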